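\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\1}{{\bf 1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\uz}{\underline{z}}
\newcommand{\tw}{{\rm tw}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\fusion}[3]{{\binom{#3}{#1\;#2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
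\numberwithin{equation}{section}

\begin{document}

\begin{Large}
\begin{center}
\textbf{Classification of the $N=1$ superconformal\\
field theories of central charge $3/2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\end{Large}

\begin{abstract}
The Neveu--Schwarz sector of a compact unitary $N=(1,1)$ superconformal
field theory of central charge $3/2$, rational or not, is shown to be a free
superfield on a circle, the $\Z_2$-orbifold of one, or one of four polyhedral
orbifolds of three free fermions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the compact unitary $N=(1,1)$ superconformal field
theories of central charge $c=3/2$, also written $\hat c=1$. Below this value
the unitary representations of the Neveu--Schwarz algebra form a discrete
series, and the partition functions were listed in \cite{Cap}. At $c=3/2$
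there are continuous families, most of whose members are irrational. The basic
example is a free superfield with values in a circle. In 1988 Dixon, Ginsparg
and Harvey \cite{DGH} mapped out the theories obtained from it by orbifold
constructions. To our knowledge it has remained open whether there are
theories of any other kind.

More is known about the bosonic problem at $c=1$. The expected list is due to
Ginsparg \cite{Gi}, and the rational partition functions were treated in
\cite{Ki}. Chiral theories were classified under a spectrum condition or
rationality in \cite{Car}, \cite{X}, \cite{CGG} and \cite{GR}, and rational
full theories in \cite{GR}. Recently Eberhardt and Levine \cite{EL} treated
all unitary theories with discrete spectrum. These results do not apply at
$c=3/2$, where a theory is not known beforehand to have a subtheory with
$c=1$. Here we prove that every $c=3/2$ theory is a free superfield or an
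orbifold of one. The Neveu--Schwarz sector lies on one of four lines or at one
of four further points, and its partition function determines it up to
isomorphism (Theorem \ref{main}).

The partition functions are found first. As in \cite{EL}, we encode the
spectrum in a discrete measure equal to its own Fourier transform. Following
Meyer \cite{Me}, we apply Cohen's idempotent theorem to this measure. Null
vectors give it negative masses, and we control these by a preliminary use of
the same theorem. The measure turns out to be a finite combination of even and
odd unimodular lattices, and positivity of the multiplicities leaves a short
list.

To pass from the partition function to the theory we use the method by which
Abe, Dong and Li \cite{ADL} computed the fusion rules of $M(1)^+$ and $V_L^+$.
They restrict an unknown intertwining operator to a subalgebra whose fusion
rules are controlled by a tensor product decomposition. The restriction is
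then a combination of explicit untwisted and twisted free field operators, and
commutativity and associativity fix the coefficients. We do this for the whole
vertex operator of an unknown theory, first over the two Neveu--Schwarz
algebras and then over two copies of $M(1)^+\otimes L(\frac12,0)$. Each time
the coefficients form an associative algebra which can be identified. This
settles the four lines. It also shows that the four remaining points are
rational, so that fusion categories can be used there. As an application we
list the possible chiral algebras.

Our theorem asserts completeness and uniqueness. We do not verify the axioms
for the orbifold models, and we do not discuss Ramond sectors. The five lines
and six points of \cite{DGH} are counted after the GSO projection, where
different models can have the same Neveu--Schwarz sector, so the two counts
refer to different objects.

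Section 2 contains the definitions and the general facts on intertwining
operators. Section 3 describes the free field models and the fusion rules we
need. The partition functions are determined in Section 4, and the theories in
Section 5.

Throughout, $q=e^{2\pi i\tau}$, $\Z_2=\Z/2\Z$, and $\uz$ stands for the pair
$(z,\bar z)$.

\section{Preliminaries}

\subsection{Superconformal field theories}

We describe the Neveu--Schwarz sector by the super version of the full vertex
operator algebras of \cite{Mo} and \cite{AMT} (see also \cite{HK}).

A \emph{full vertex operator superalgebra} is a space
$F=\bigoplus F_{h,\bar h}$, where $h,\bar h\ge0$ and $h-\bar h\in\frac12\Z$,
such that $\bigoplus_{h+\bar h\le C}F_{h,\bar h}$ is finite-dimensional for
every $C$. A vector $x\in F_{h,\bar h}$ has parity $|x|=2(h-\bar h)\bmod2$.
There are a vacuum $\1$, conformal vectors $\omega,\bar\omega$ and vertex
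operators
\[
Y(x,\uz)=\sum_{r,s\in\R,\ r-s\in\Z}x(r,s)z^{-r-1}\bar z^{-s-1}
\]
with the usual vacuum, grading and derivative properties. The main axiom is
that the matrix coefficients of
\[
Y(x,\uz_1)Y(y,\uz_2),\quad(-1)^{|x||y|}Y(y,\uz_2)Y(x,\uz_1),\quad
Y(Y(x,\uz_1-\uz_2)y,\uz_2)
\]
converge absolutely for $|z_1|>|z_2|$, $|z_2|>|z_1|$ and $|z_2|>|z_1-z_2|$
respectively, to one real analytic function on $\{z_1z_2(z_1-z_2)\ne0\}$.

As in \cite[Proposition 2.1]{AMT}, this implies skew-symmetry,
\[
Y(x,\uz)y=(-1)^{|x||y|}e^{zL(-1)+\bar z\bar L(-1)}Y(y,-\uz)x .
\]
It also implies that $F^L=\ker\bar L(-1)$ and $F^R=\ker L(-1)$ are vertex
operator superalgebras, and that $Y$ is an intertwining operator for $F^L$ in
the variable $z$ and for $F^R$ in the variable $\bar z$.

We call $F$ \emph{unitary} if it has a bilinear form and an antilinear
involutive automorphism $\phi$ such that $\langle x,y\rangle=(\phi x,y)$ is
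positive definite, $(\1,\1)=1$, and
\begin{equation}\label{inv}
(Y(x,\uz)y,w)=\bigl(y,Y(e^{zL(1)+\bar z\bar L(1)}(-1)^{s+2s^2}
z^{-2h}\bar z^{-2\bar h}x,\uz^{-1})w\bigr)
\end{equation}
for $x\in F_{h,\bar h}$ and $s=h-\bar h$. Taking $y=\1$ expresses the form
through the vacuum component of $Y$.

\begin{definition}
A \emph{theory} is a unitary full vertex operator superalgebra $F$ with
$F_{0,0}=\C\1$, together with $G\in F_{3/2,0}$ and $\bar G\in F_{0,3/2}$, such
that:

(1) The modes of $\omega,G$, and those of $\bar\omega,\bar G$, give unitary
representations of the Neveu--Schwarz algebra of central charge $3/2$.

(2) $Z(\tau)={\rm tr}_F\,q^{L(0)-1/16}\bar q^{\bar L(0)-1/16}$ converges on the
upper half plane, and $Z(-1/\tau)=Z(\tau)$.

An \emph{isomorphism} of theories is an isomorphism of full vertex operator
superalgebras that sends $G$ to $\pm G$ and $\bar G$ to $\pm\bar G$, with
independent signs.
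\end{definition}

We record a standard fact on $\Z_2$-extensions.

\begin{lemma}\label{ext}
Let $F=F^0\oplus F^1$ be a $\Z_2$-grading of the superalgebra underlying a
theory, and suppose that the endomorphisms of the $F^0$-module $F^1$ are
scalars. Then the algebra $F^0$ and the module $F^1$ determine $Y$, up to a
rescaling of $F^1$.
\end{lemma}

\begin{proof}
The two summands are orthogonal, and the algebra $F^0$ determines the form on
$F^0$. The form on $F^1$ is determined up to a scalar, which a rescaling
removes. Skew-symmetry gives $Y$ on $F^1\otimes F^0$, and then \eqref{inv}
gives it on $F^1\otimes F^1$.
\end{proof}

\subsection{Intertwining operators and fusion rules}

We write $I_V\fusion{M^1}{M^2}{M^3}$ for the space of intertwining operators,
including those of both parities when $V$ is a superalgebra. Let
$V\subset F^L$ and $\bar V\subset F^R$ be $\phi$-stable subalgebras containing
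$\omega$ and $\bar\omega$. By unitarity $F$ is a direct sum of irreducible
modules $M\otimes\bar M$. Consider a component of $Y$ among three summands.
Fixing three right-moving vectors gives an intertwining operator for $V$, and
similarly for $\bar V$. So the component lies in
\begin{equation}\label{comp}
I_V\fusion{M^1}{M^2}{M^3}\otimes
I_{\bar V}\fusion{\bar M^1}{\bar M^2}{\bar M^3}
\end{equation}
whenever these spaces are finite-dimensional. Each factor can be decomposed
further by the following result \cite[Theorem 2.10]{ADL}:

\begin{theorem}\label{tensor}
Let $V^1,V^2$ be vertex operator algebras with modules $M^i,N^i$
respectively. If one of the two spaces on the left is finite-dimensional, the
natural map
\[
I_{V^1}\fusion{M^1}{M^2}{M^3}\otimes I_{V^2}\fusion{N^1}{N^2}{N^3}\to
I_{V^1\otimes V^2}\fusion{M^1\otimes N^1}{M^2\otimes N^2}{M^3\otimes N^3}
\]
is an isomorphism.
\end{theorem}

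Next we need a form of \cite[Proposition 11.9]{DL} and \cite[Lemma 3.1]{DM}.

\begin{lemma}\label{inj}
Let $\bP$ and $\bM$ be multiplicity-free direct sums of irreducible modules for
a vertex operator algebra $V$, where $\bM$ may be twisted. Let
$\Y:\bP\otimes\bM\to\bM\{z\}$ satisfy the (twisted) Jacobi identity and be
nonzero on every pair of irreducible summands. Then $\Y$ is injective.
\end{lemma}

\begin{proof}
If $\sum\Y(u_i,z)w_i=0$ and $a\in V$, then
$(x-z)^k\sum\Y(u_i,z)Y(a,x)w_i=0$ for large $k$. The sum is lower truncated in
$x$, so the factor can be cancelled. Thus the kernel is stable under $V$ acting
on $\bM$. It is therefore $\bigoplus K_j\otimes M_j$, where $M_j$ runs over the
summands of $\bM$ and $K_j\subset\bP$. By the Jacobi identity $K_j$ is a
submodule. It contains no summand of $\bP$, so it is zero.
\end{proof}

The tensor product of such a map in $z$ and one in $\bar z$ is again
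injective. Call a subspace of $A\otimes\bP$ \emph{ample} if it lies in no
$A'\otimes\bP$ with $A'\subsetneq A$.

\begin{corollary}\label{cancel}
Let $\Y$ be injective, and let $X_1\subset A_1\otimes\bP$,
$X_2\subset A_2\otimes\bP$ and $X_3\subset A_3\otimes\bM$ be ample. A linear
map $g$ on $A_2\otimes A_3$ is zero if $g\otimes\Y$ vanishes on
$X_2\otimes X_3$. A linear map $g$ on $A_1\otimes A_2\otimes A_3$ is zero if
$g\otimes\Y(\cdot,\uz_1)\Y(\cdot,\uz_2)$ vanishes on
$X_1\otimes X_2\otimes X_3$.
\end{corollary}

\begin{proof}
By injectivity, used once or twice, $g\otimes{\rm id}$ vanishes on the product
of the $X_i$. Now contract with linear functionals on $\bP$ and $\bM$.
\end{proof}

\section{Free field models}

\subsection{Three free fermions}

Let $\cF=\cF_0\oplus\cF_1$ be the free fermion, generated by $\psi$. Then
$\cF_0=L(\frac12,0)$, and its other irreducible modules are $\cF_1$ and the
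twisted $\cF$-module $\cF^\tw=L(\frac12,\frac1{16})$.

The group $SO(3)$ acts on $B=\cF^{\otimes3}$ and fixes the Neveu--Schwarz
vector $G=i\psi^1\psi^2\psi^3$. Put $J=i\psi^1\psi^2$ and $\psi=\psi^3$, so that
$G=J\psi$. The rotations about $\psi$ have fixed point algebra
$M(1)\otimes\cF$, where $M(1)$ is the Heisenberg algebra generated by $J$. The
rotations that reverse $\psi$ also reverse $J$.

For $p\ge0$ let $\cL_p$ be the irreducible Neveu--Schwarz module of central
charge $3/2$ and lowest weight $p^2/2$. It is called \emph{degenerate} if
$p\in\Z$. Set $\varphi=q^{-1/16}\prod_{n\ge1}(1+q^{n-1/2})/(1-q^n)$, so that
$|\varphi(-1/\tau)|^2=|\tau|^{-1}|\varphi(\tau)|^2$. Let $\pi_n$ be the
irreducible $SO(3)$-module of dimension $2n+1$. It is known (see \cite{KW},
\cite{Mi}) that $B=\bigoplus_{n\ge0}\pi_n\otimes\cL_n$ and
\begin{equation}\label{char}
\ch\,\cL_p=\begin{cases}\varphi\,q^{p^2/2}&p\notin\Z,\\
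\varphi\,(q^{p^2/2}-q^{(p+1)^2/2})&p\in\Z.\end{cases}
\end{equation}
We identify $\cL_n$ with the ample subspace $(\pi_n^*\otimes B)^{SO(3)}$. The
fusion rules of these modules are due to Milas \cite{Mi}. We need them in the
following form.

\begin{proposition}\label{NS}
For integers $n,n',n''\ge0$, every intertwining operator of type
$\fusion{\cL_n}{\cL_{n'}}{\cL_{n''}}$ is $m\otimes Y_B$ for a unique
equivariant map $m:\pi_n^*\otimes\pi_{n'}^*\to\pi_{n''}^*$. There is no nonzero
one of type $\fusion{\cL_n}{\cL_{n'}}{\cL_p}$ with $p\notin\Z$.
\end{proposition}

\begin{proof}
By skew-symmetry assume $n\le n'$. Lemma \ref{inj} applies to $B$ over its even
part. So by Corollary \ref{cancel} the operators $m\otimes Y_B$ span spaces of
total dimension $2n+1$. It remains to see that the fusion rules with target
$\cL_p$, summed over all $p\ge0$, are at most $2n+1$.

Let $v_1,v_2,v_3$ be the lowest weight vectors and $h=p^2/2$. For an
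intertwining operator $\Y$ put $\rho(u)=\langle v_3,\Y(u,1)v_2\rangle$. For
homogeneous $u$ and $r,k>0$ the Jacobi identity gives
$\rho(G_{-r}u)=\pm\rho(G_{-1/2}u)$ and $\rho(L(-k)u)=\pm(h-c)\rho(u)$, with a
constant $c$ independent of $h$. So $\Y$ is determined by $\rho(v_1)$ and
$\rho(G_{-1/2}v_1)$. On an ordered monomial of level $l$, $\rho$ is one of these
numbers times a polynomial in $h$ of degree at most $\lfloor l\rfloor$, with
equality only for $G_{-1/2}^{2l}v_1$. In $\cL_n$ there is a relation
$(G_{-1/2}^{2n+1}+\cdots)v_1=0$ \cite{BS}. This relation and its image under
$G_{-1/2}$ show that $\rho(G_{-1/2}v_1)$ and $\rho(v_1)$ can be nonzero for at
most $n$ and $n+1$ values of $h$ respectively.
\end{proof}

We write $\bB=B\otimes B$ for the theory in which the first factor is
left-moving and the second is right-moving. The group
$\cG=SO(3)\times SO(3)$ acts on it and commutes with its involution
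$\phi_\bB$.

\subsection{The free superfield and its orbifold}

For $p\in\R$ let $M(1,p)$ be the Fock module with $J(0)=p$, and let
$M(1)(\theta)$ be the twisted Fock module. The involution $\theta:J\mapsto-J$
acts on $M(1)(\theta)$ and maps $M(1,p)$ to $M(1,-p)$. By \cite{DN} the
irreducible $M(1)^+$-modules with nonnegative weights are $M(1)^\pm$, $M(1,p)$
with $p>0$, and the twisted ones $M(1)(\theta)^\pm$. We use the standard
$\theta$-equivariant operators of types
$\fusion{M(1,p)}{M(1,p')}{M(1,p+p')}$ and
$\fusion{M(1,p)}{M(1)(\theta)}{M(1)(\theta)}$, normalized as in
\cite[Section 4.1]{ADL}.

Give $\R^2$ the form $(\lambda,\lambda')=pp'-\bar p\bar p'$, where
$\lambda=(p,\bar p)$. We call $(\lambda,\lambda)$ the norm of $\lambda$, and
write $\|\lambda\|$ for the Euclidean length. For
$\alpha=(\lambda,i,j)\in\R^2\times\Z_2^2$ set
$|\alpha|=(\lambda,\lambda)+i+j\bmod 2$ and
\begin{align*}
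\bP_\alpha&=M(1,p)\otimes\cF_i\otimes M(1,\bar p)\otimes\cF_j,
\qquad\bP=\textstyle\bigoplus_\alpha\bP_\alpha,\\
\bP^\tw&=M(1)(\theta)\otimes\cF^\tw\otimes M(1)(\theta)\otimes\cF^\tw .
\end{align*}
Let $\bP$ act on $\bP$ and on $\bP^\tw$ by the tensor product $\Y$ of the four
standard operators, two in $z$ and two in $\bar z$, with no signs inserted.
Both actions are injective by Lemma \ref{inj} for $V=M(1)\otimes\cF_0$. Near
$(z_1,z_2)=(3,2)$, with principal branches, the matrix coefficients satisfy
\begin{equation}\label{assoc}
\Y(u,\uz_1)\Y(v,\uz_2)=\Y(\Y(u,\uz_1-\uz_2)v,\uz_2).
\end{equation}
For momenta in an even lattice the bosonic part of this is in
\cite[Chapters 8 and 9]{FLM}. It extends to real momenta because, after the
common leading powers of $2$, $z_2$ and $z_1-z_2$ are removed, each coefficient
of the expansion in $z_1-z_2$ is polynomial in the momenta on both sides.

Put $R=M(1)^+\otimes\cF_0$. Let $D=\langle\theta_1,\theta_2\rangle\cong\Z_2^2$
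act by $\theta$ on the two bosonic factors, and put
$\vartheta=\theta_1\theta_2$. For an $\R^2\times\Z_2^2$-graded space $A$ with a
compatible action of $D$, and for a $D$-module $T$, define the
$R\otimes R$-modules
\[
[A]=\Bigl(\bigoplus_\alpha A_\alpha\otimes\bP_\alpha\Bigr)^D,\qquad
[T]=(T\otimes\bP^\tw)^D .
\]
These are ample subspaces. Irreducible $A$ give the irreducible modules with
four untwisted factors, and irreducible $T$ give those with four twisted
factors.

\begin{proposition}\label{free}
Take $V=\bar V=R$ in \eqref{comp}, and let all the coefficient spaces be
irreducible. Every operator of type $\fusion{[A]}{[A']}{[A'']}$ is
$m\otimes\Y$ for a unique graded equivariant map $m:A\otimes A'\to A''$. Every
operator of type $\fusion{[A]}{[T]}{[T']}$ is $f\otimes\Y$ for a unique
equivariant map $f:A\otimes T\to T'$.
\end{proposition}

\begin{proof}
Uniqueness is Corollary \ref{cancel}, so we compare dimensions. By Theorem
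\ref{tensor} this can be done one factor at a time. For $\cF_0$ the fusion
rules are $\cF_i\times\cF_{i'}=\cF_{i+i'}$ and $\cF_i\times\cF^\tw=\cF^\tw$, as
required. For $M(1)^+$ and $p,p'\ne0$ they are (\cite{A}, \cite[Theorem
4.6]{ADL})
\begin{gather*}
M(1)^\epsilon\times M(1)^\delta=M(1)^{\epsilon\delta},\qquad
M(1)^\epsilon\times M(1)(\theta)^\delta=M(1)(\theta)^{\epsilon\delta},\\
M(1)^\pm\times M(1,p)=M(1,p),\\
M(1,p)\times M(1,p')=M(1,p+p')+M(1,p-p'),\\
M(1,p)\times M(1)(\theta)^\pm=M(1)(\theta)^++M(1)(\theta)^-,
\end{gather*}
where $M(1,0)=M(1)^++M(1)^-$. These are exactly the rules for the tensor
products of the corresponding spaces with involution.
\end{proof}

Let $L\subset\R^2$ be a discrete subgroup with $(L,L)\subset\Z$. Let $A_L$ be
the twisted group algebra of $L\times\Z_2^2$ in which
\begin{equation}\label{comm}
aa'=(-1)^{(\lambda,\lambda')+ii'+jj'+|\alpha||\alpha'|}a'a
\end{equation}
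for $a,a'$ of degrees $\alpha,\alpha'$. It has invertible generators $a_k$, one
for each vector $\lambda_k$ of a basis of $L$, and generators $\xi_1,\xi_2$ of
degrees $(0,1,0),(0,0,1)$ with square $1$. Let $\vartheta$ act by
$a_k\mapsto a_k^{-1}$ and $\xi_k\mapsto-\xi_k$. Then
\[
S_L=\bigoplus_\alpha(A_L)_\alpha\otimes\bP_\alpha,\qquad
G=\xi_1\otimes J\psi,\quad\bar G=\xi_2\otimes\bar J\bar\psi
\]
is the lattice model tensored with a left and a right fermion. For unimodular
$L$ it is the \emph{free superfield on a circle}.

\begin{lemma}\label{cliff}
Let $\Lambda\subset\R^2$ be a unimodular lattice of rank two. There is a unique
four-dimensional $A_\Lambda$-module $T_\Lambda$ on which $\vartheta(a)$ and
$(-1)^{|\alpha|}a$ act alike for all $a$ of degree $\alpha$. It is irreducible
and has exactly two involutions $\pm\vartheta$ compatible with $\vartheta$ on
$A_\Lambda$. They are exchanged by the automorphism $a\mapsto(-1)^ia$.
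\end{lemma}

\begin{proof}
The condition says that $a_k^2$ acts as $(-1)^{(\lambda_k,\lambda_k)}$. The
corresponding quotient of $A_\Lambda$ is a twisted group algebra of
$\Lambda/2\Lambda\times\Z_2^2$. On this group the form
$(\lambda,\lambda')+ii'+jj'$ is nondegenerate and not alternating, so it has an
orthonormal basis. By \eqref{comm} the quotient is the Clifford algebra on four
generators, that is, $M_4(\C)$. This proves all but the last statement. The
automorphism $a\mapsto(-1)^ia$ is implemented on $T_\Lambda$ by
$\xi_1\vartheta$, which anticommutes with $\vartheta$.
\end{proof}

We say that a theory is the \emph{$\Z_2$-orbifold of $S_\Lambda$} if it has a
grading $F^0\oplus F^1$ with $F^0\cong S_\Lambda^\vartheta$ and
$F^1\cong(T_\Lambda\otimes\bP^\tw)^\vartheta$ as a module.

Finally we fix notation for the lattices. The vector
\[
v_r(m,n)=\tfrac12(m/r+nr,\ m/r-nr)
\]
has norm $mn$. There is one odd and one even unimodular lattice of signature
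$(1,1)$, so the unimodular lattices of rank two in $\R^2$ are
\[
\Lambda^o_r=\{v_r(m,n)\mid m\equiv n\bmod2\},\qquad
\Lambda^e_r=\{v_r(m,n)\mid n\equiv0\bmod2\},
\]
with $m,n\in\Z$ and $r>0$. The reflection $\bar p\mapsto-\bar p$ sends them to
$\Lambda^o_{1/r}$ and $\Lambda^e_{1/(2r)}$. Let $\cU$ consist of the
$\Lambda^o_r$ with $r\ge1$ and the $\Lambda^e_r$ with $r\ge1/\sqrt2$. Note that
$\Lambda^o_1=\Z^2$.

Write $\bq(\lambda)=q^{p^2/2}\bar q^{\bar p^2/2}$ and
$\Theta_L=\sum_{\lambda\in L}\bq(\lambda)$, abbreviated to $\Theta^o_r$ and
$\Theta^e_r$ for the lattices above. Let $Q=\{(m,n)\in\Z^2\mid m\equiv n\bmod
2\}$, and let $\Psi$ be the sum of $\bq(\lambda)$ over
$p,\bar p\in\{\frac12,\frac32,\dots\}$. The character of $S_L$ is
$|\varphi|^2\Theta_L$. By Gauss's product formulas the graded trace of
$\vartheta$ on $S_L$ and the character of $\bP^\tw$ are, respectively,
\begin{equation}\label{gauss}
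|\varphi|^2(2\Theta_Q-\Theta^o_1)\quad\hbox{and}\quad|\varphi|^2\Psi .
\end{equation}
Separating even and odd $m$ gives $\Theta^e_1=\Theta_Q+2\Psi$.

\section{Partition functions}

From now on $F$ is a theory, $\Theta=Z/|\varphi|^2$, and $N(p,\bar p)$ is the
multiplicity of $\cL_p\otimes\cL_{\bar p}$ in $F$. We have
\begin{equation}\label{S}
\Theta(-1/\tau)=|\tau|\Theta(\tau),\qquad\lim_{t\to0^+}t\,\Theta(it)=1 .
\end{equation}

\subsection{Reduction to lattices}

Put $\nu_p=\frac12(\delta_p+\delta_{-p})$ for $p\notin\Z$, and
$\nu_n=\frac12(\delta_n+\delta_{-n}-\delta_{n+1}-\delta_{-n-1})$ for integers
$n\ge0$. Define a signed measure on $\R^2$ by
\[
\mu=\sum N(p,\bar p)\,\nu_p\otimes\nu_{\bar p}
=\sum_\lambda a(\lambda)\delta_\lambda .
\]
The function $a$ has values in $\frac14\Z$. Its support is locally finite and
consists of vectors of integral norm. By \eqref{char}, $\Theta=\int\bq\,d\mu$.
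Fourier transforms are taken with the kernel $e^{-2\pi i(\lambda,\xi)}$.

\begin{lemma}
The measure $|\mu|$ has polynomial growth, and $\hat\mu=\mu$.
\end{lemma}

\begin{proof}
For $t\le1$ and $p^2\le1/t$ the integral of $e^{-\pi tx^2}$ against $\nu_p$ is
at least a positive constant times $t$, and for all $p$ it is positive. So
\eqref{S} gives $\sum_{p^2,\bar p^2\le1/t}N(p,\bar p)=O(t^{-3})$.

The pairing of $\hat\mu-\mu$ with $e^{\pi i(\tau p^2+\sigma\bar p^2)}$ is
holomorphic for $\tau,\sigma$ in the upper half plane. By \eqref{S} it vanishes
for $\sigma=-\bar\tau$, hence everywhere. Differentiating at $\tau=\sigma=i$
shows that $\hat\mu-\mu$ kills the Hermite functions which are even in each
variable. By symmetry it kills the others too.
\end{proof}

Set $\mu^t=te^{-\pi t\|\xi\|^2}\mu$. Testing $\hat\mu=\mu$ on
$e^{-\pi\|\xi-\lambda\|^2/t}$ gives
\begin{equation}\label{mean}
a(\lambda)=\lim_{t\to0^+}\int e^{2\pi i(\lambda,\xi)}\,d\mu^t(\xi).
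\end{equation}
We shall combine this with the following known consequence of Cohen's theorem
(cf.\ \cite{Me}, \cite{Kol}).

\begin{lemma}\label{cohen}
Let $H$ be a subgroup of $\R^2$, and let $b:H\to\frac14\Z$ have locally finite
support. Suppose that $b$ is a pointwise limit of sums $\sum c_\chi\chi$ of
unitary characters with $\sum|c_\chi|$ bounded. Then $b$ is a finite sum of
functions $b_k$, where $b_k$ is invariant under a discrete subgroup $H_k$ and
supported on finitely many of its cosets, and the $H_k$ are pairwise
incommensurable.
\end{lemma}

\begin{proof}
By weak compactness $b$ is the transform of a finite measure on the dual of
$H$, where $H$ has the discrete topology. It takes finitely many values, so the
indicator of each level set is a polynomial in $b$ and is the transform of an
idempotent measure. Cohen's theorem \cite{Co} says that such a set lies in the
Boolean algebra generated by cosets. Collecting commensurable subgroups, we
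obtain a decomposition as stated with all $b_k\ne0$, except that discreteness
remains to be proved.

Suppose some $H_k$ is not discrete, and choose it maximal for inclusion up to
finite index. Then $H_k\cap H_l$ has infinite index in $H_k$ for $l\ne k$. Let
$C$ be a coset of $H_k$ on which $b_k\ne0$. On $C$ we have $b=b_k$ outside
finitely many cosets, say $s$, of subgroups of infinite index. By Neumann's
lemma finitely many such cosets never cover a group. So we can choose
$t_0,\dots,t_s\in H_k$ pairwise incongruent modulo each of these subgroups. For
$x\in C$ some $x+t_i$ avoids all $s$ cosets and lies in the support of $b$.
Hence $C$ is locally finite, a contradiction.
\end{proof}

\begin{lemma}\label{bounded}
The total variation of $\mu^t$ is bounded as $t\to0^+$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_{00}+\mu_{10}+\mu_{01}+\mu_{11}$, where an index is $1$ if the
corresponding coordinate is an integer and $0$ otherwise. The image of
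$e^{-\pi tx^2}\nu_n$ in $\R/\Z$ is a positive measure. So $\mu^t_{ij}$ becomes
positive once its integral coordinates are reduced modulo $\Z$. The four total
masses are thus nonnegative, with sum $t\Theta(it)\to1$. This bounds
$\mu^t_{00}$. For $\lambda\in\Z^2$ the integrand in \eqref{mean} is periodic,
whence $|a(\lambda)|\le1$. This bounds $\mu^t_{11}$.

On $H=\Z\times\R$ consider
\[
b(\lambda)=a(\lambda+(0,1))-a(\lambda)
=\lim_{t\to0^+}\int e^{2\pi i(\lambda,\xi)}(e^{-2\pi i\xi_2}-1)\,d\mu^t(\xi).
\]
The integrand is periodic in $\xi_1$ and vanishes for $\xi_2\in\Z$. So only the
image of $\mu^t_{00}+\mu^t_{10}$ in $(\R/\Z)\times\R$ contributes, and this is
positive of bounded mass. By Lemma \ref{cohen},
$\sum_{\|\lambda\|\le C}|b(\lambda)|=O(C^2)$.

Now suppose $a(n,\bar p)\ne0$ with $n\in\Z$ and $\bar p\notin\Z$. Then
$\bar p^2\in\Z$, so $\bar p$ is irrational and $(\bar p+1)^2\notin\Z$. Thus
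$a(n,\bar p+1)=0$ and $|a(n,\bar p)|=|b(n,\bar p)|$. This bounds $\mu^t_{10}$,
and $\mu^t_{01}$ is bounded in the same way.
\end{proof}

A \emph{rational plane} is the $\Q$-span $E$ of a basis of $\R^2$, with
$(E,E)\subset\Q$. A \emph{periodic measure on $E$} is a finite linear
combination of counting measures $\delta_{\lambda+H}$, with $\lambda\in E$ and
$H\subset E$ a lattice of rank two. By Poisson summation these are preserved by
the Fourier transform. The next lemma is a variant of the known description of
lattice modular invariants (cf.\ \cite{Ga}).

\begin{lemma}\label{weil}
Let $\rho\ne0$ be a periodic measure on $E$, supported on vectors of integral
norm, with $\hat\rho=\rho$. Then $\rho$ is a linear combination of measures
$\delta_\Lambda$ with $\Lambda$ unimodular of rank two.
\end{lemma}

\begin{proof}
Suppose $E$ is anisotropic. Then there are a prime $\ell$ and an orthogonal
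basis $u_0,u_1$ with ${\rm ord}_\ell(u_i,u_i)=i$. A vector of integral norm has
$\ell$-integral coordinates in this basis. So for a suitable integer $k$ prime
to $\ell$, the vector $ku_1/\ell$ pairs integrally with the support of $\rho$.
Then $\rho=\hat\rho$ is invariant under translation by $ku_1/\ell$, which
contradicts the $\ell$-integrality.

Thus $E$ has coordinates $x,y$ in which the norm is $2xy$. Let
$\tilde\rho(x,\eta)$ be the partial transform of $\rho$ in $y$, with kernel
$e^{2\pi iy\eta}$. It is a periodic measure on $\Q^2$. The two hypotheses say
that it is invariant under $(x,\eta)\mapsto(x,\eta+2x)$ and
$(x,\eta)\mapsto(\eta,-x)$. The group they generate has two orbits on the
primitive vectors of $\Z^2$, namely those in $Q$ and those outside $Q$.

After a dilation $\tilde\rho$ is an invariant function on $(\Z/M\Z)^2$ for some
$M$. An element of this group is $d$ times the class of a primitive vector, with
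$d\mid M$, and if $M/d$ is odd the vector can be chosen outside $Q$. So the
orbits are separated by the subgroups $d\Z^2$ with $d\mid M$ and $dQ$ with
$2d\mid M$. This family is closed under intersection, and its indicators
therefore span the invariant functions.

It remains to invert the partial transform for $d\in\Q_{>0}$. Up to scalars,
$\delta_{d\Z^2}$ comes from the unimodular lattice $d\Z\times d^{-1}\Z$, and
$\delta_{dQ}$ comes from $\sum(-1)^{mn}\delta_{(dm,n/(2d))}$. Finally,
$(-1)^{mn}=1_{2\mid m}+1_{2\mid n}-1_{2\mid m-n}$, and each of the three
conditions defines a unimodular lattice.
\end{proof}

\begin{proposition}\label{sum}
We have $\Theta=\frac12\sum_{\Lambda\in\cU}c_\Lambda\Theta_\Lambda$ with finitely
many nonzero constants $c_\Lambda$.
\end{proposition}

\begin{proof}
By \eqref{mean} and Lemma \ref{bounded}, Lemma \ref{cohen} applies to $a$. Let
$\mu=\sum\mu_k$ be the resulting decomposition. If $H_k$ has rank two then
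$\hat\mu_k$ is purely atomic, and otherwise it is a measure without atoms.
Since $\hat\mu$ is purely atomic, the terms of lower rank add up to zero, and
we discard them.

Let $\lambda+H_k$ be a coset in the support of $\mu_k$. It meets the other
supports inside finitely many lines, so off these lines the norm is integral on
it. A quadratic polynomial on $\Z^2$ that is integral on a $3\times3$ block is
integral everywhere. So the norm is integral on the whole coset. It follows
that $E_k=\Q H_k$ is a rational plane containing $\lambda$, and $\mu_k$ is a
periodic measure on $E_k$. Distinct $E_k$ meet inside a line, and
$\sum(\hat\mu_k-\mu_k)=0$. Hence each $\hat\mu_k-\mu_k$ is supported on
finitely many lines and, being periodic, is zero. Now apply Lemma \ref{weil}.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{Z}
One of the following holds:

\noindent{\rm(a)} $\Theta=\frac12(\Theta_\Lambda+\Theta_{\Lambda'})$ with
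$\Lambda,\Lambda'\in\cU$.

\noindent{\rm(b)} $\Theta=\frac12(\Theta_\Lambda+2\Theta^e_1-\Theta^o_1)$ with
$\Z^2\ne\Lambda\in\cU$.

\noindent{\rm(c)}
$\Theta=\frac12(\Theta_\Lambda+\Theta^o_3+\Theta^e_1-\Theta^o_1)$ with
$\Lambda\in\{\Lambda^o_3,\Lambda^e_2,\Lambda^o_2,\Lambda^o_5\}$.
\end{theorem}

\begin{proof}
The constant term in Proposition \ref{sum} gives $\sum c_\Lambda=2$. Let
$\Lambda=\Lambda^o_r$ and $n_0=1$, or $\Lambda=\Lambda^e_r$ and $n_0=2$. Norms
congruent to $n_0$ modulo $2n_0$ occur only in unimodular lattices of the same
parity as $\Lambda$. The only vectors of norm $n_0$ in $\Lambda$ are
$\pm v_r(1,n_0)$, and their monomial occurs for no other member of $\cU$. So
the $\Theta_\Lambda$ are linearly independent, and $c_\Lambda$ is a coefficient
of $\Theta$, hence an integer.

We claim that $c_\Lambda\ge0$ for $\Lambda\ne\Z^2$. Let $\ell$ be a large prime
and $\lambda=v_r(\ell,n_0)$. In a lattice of the same parity with parameter $r'$
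the vectors of this norm are $\pm v_{r'}(\ell,n_0)$ and
$\pm v_{r'}(1,\ell n_0)$. Comparing $p-\bar p$ shows that $\bq(\lambda)$ occurs
in no other term of the finite sum. If neither coordinate of $\lambda$ is an
integer, the coefficient of $\bq(\lambda)$ in $\Theta$ is a multiplicity, and
the claim follows. Otherwise $\ell/r\pm n_0r\in2\Z$ for infinitely many $\ell$
and a fixed sign. Then $r=u/v$ in lowest terms and
$\ell v^2\pm n_0u^2\in2uv\Z$, so $u=1$ and $v\mid n_0$. The cases
$(v,n_0)=(1,2),(2,2)$ fail this congruence, and $(1,1)$ gives $\Z^2$.

Let $k_\Lambda$ be the least positive integer $k$ with $(k,0)\in\Lambda$, or
equivalently $(0,k)\in\Lambda$, and let it be $\infty$ if there is none.
Solving $mn=k^2$ and $r=m/k$, we find the lattices with $k_\Lambda\le5$:
\[
\begin{array}{c|ccccc}
k_\Lambda&1&2&3&4&5\\\hline
\Lambda&\Z^2&\Lambda^e_1&\Lambda^o_3&\Lambda^e_2,\ \Lambda^o_2&\Lambda^o_5
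\end{array}
\]
By the definition of $\mu$, for integers $n,\bar n\ge0$,
\begin{equation}\label{box}
N(n,\bar n)=\sum_{j=-n}^{n}\ \sum_{j'=-\bar n}^{\bar n}a(j,j').
\end{equation}
In particular
\begin{equation}\label{Nn}
N(n,0)=N(0,n)=1+\sum_\Lambda c_\Lambda\lfloor n/k_\Lambda\rfloor\ge0 .
\end{equation}
For $n=1$ this gives $c_{\Z^2}\ge-1$. If $c_{\Z^2}\ge0$ we have (a). Otherwise
three further lattices occur, counted with multiplicity, with invariants
$2\le k_1\le k_2\le k_3$. Taking $n=2$ and $n=3$ gives $k_1=2$ and $k_2\le3$. If
$k_2=2$ we have (b). If $k_2=3$, then $n=5$ gives $k_3\le5$, which is (c).
\end{proof}

\section{Classification of the theories}

\subsection{Main theorem}

Let $F^{\deg}$ be the sum of the summands $\cL_n\otimes\cL_{\bar n}$ of $F$ with
$n,\bar n\in\Z$. It is a subalgebra by Proposition \ref{NS}.

\begin{theorem}\label{main}
A theory $F$ is determined up to isomorphism by its partition function, and
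exactly one of the following holds:

\noindent{\rm(i)} $F\cong S_\Lambda$ with $\Lambda\in\cU$, and
$\Theta=\Theta_\Lambda$.

\noindent{\rm(ii)} $F$ is the $\Z_2$-orbifold of $S_\Lambda$ with
$\Z^2\ne\Lambda\in\cU$, and
\[
\Theta=\tfrac12(\Theta_\Lambda+2\Theta^e_1-\Theta^o_1).
\]

\noindent{\rm(iii)} $F$ is an orbifold of $\bB$ by a finite group
$K\subset SO(3)$. That is, $F^{\deg}\cong\bB^K$ for the diagonal action, and each
irreducible $B^K\otimes B^K$-summand of $F$ occurs in a tensor product of two
$B$-modules twisted by elements of $K$. Here
\[
\Theta=\tfrac12(\Theta_\Lambda+\Theta^o_3+\Theta^e_1-\Theta^o_1),
\]
and $(K,\Lambda)$ is one of $(A_4,\Lambda^o_3)$, $(S_4,\Lambda^e_2)$,
$(S_4,\Lambda^o_2)$, $(A_5,\Lambda^o_5)$.
\end{theorem}

We identify $F^{\deg}$ in Section \ref{sdeg}. Cases (a) and (b) of Theorem
\ref{Z} are treated in Section \ref{slines}, and case (c) in Section
\ref{spoints}.

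\subsection{The degenerate subalgebra}\label{sdeg}

The next result is the counterpart of the description of degenerate extensions
of the $c=1$ Virasoro algebra in \cite{Car}, \cite{X} and \cite{CGG}.

\begin{proposition}\label{deg}
There are a closed subgroup $\Gamma\subset\cG$ and an isomorphism
$F^{\deg}\cong\bB^\Gamma$ preserving $G$, $\bar G$ and the antilinear
involutions.
\end{proposition}

\begin{proof}
As a module for the two Neveu--Schwarz algebras,
$F^{\deg}=(A\otimes\bB)^\cG$, where $A$ is a sum of irreducible $\cG$-modules
with finite multiplicities and $A^\cG=\C$. By \eqref{comp} and Proposition
\ref{NS}, $Y=m\otimes Y_\bB$ for a unique equivariant product $m$ on $A$. The
vacuum property, skew-symmetry and associativity hold in both $F$ and $\bB$. By
Corollary \ref{cancel} the product is therefore unital, commutative and
associative.

By Schur's lemma $\phi=*\otimes\phi_\bB$ for an equivariant antilinear
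involution $*$ of $A$, and $*$ is multiplicative by the uniqueness of $m$. Let
$\varepsilon:A\to A^\cG=\C$ be the projection. Computing the inner product of
$F^{\deg}$ from the vacuum component of $Y$, we see that it is the product of
$\varepsilon(a^*b)$ and the inner product of $\bB$. By Schur's lemma again,
$\varepsilon(a^*b)$ is positive definite.

If $a_1,\dots,a_k$ is an orthonormal basis of a $\cG$-submodule, then
$\sum a_i^*a_i$ is invariant and so is a scalar. Hence $A$ acts on itself by
bounded operators. Its norm closure is a commutative $C^*$-algebra $C(X)$, on
which $\cG$ acts continuously with only constant invariants. So $X=\cG/\Gamma$,
and by density $A$ is the algebra of all $\cG$-finite functions on $X$.
Evaluation at the base point gives $(A\otimes\bB)^\cG\cong\bB^\Gamma$.
\end{proof}

Thus $N(n,\bar n)=\dim(\pi_n\otimes\pi_{\bar n})^\Gamma$. Let $K$ be the
projection of $\Gamma$ to the first factor.

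\begin{lemma}\label{Gamma}
After conjugating $\Gamma$, the following hold in the three cases of Theorem
\ref{Z}.

\noindent{\rm(a)} $\Gamma$ fixes $\psi$ and $\bar\psi$.

\noindent{\rm(b)} $F_{1/2,0}=0$ and $\Gamma$ fixes $\psi\otimes\bar\psi$. If
$\Lambda=\Lambda^e_1$, then $K\cong\Z_2^2$ and $\psi$ can be taken along any of
its three axes.

\noindent{\rm(c)} $\Gamma$ is the diagonal copy of $K$, and $(K,\Lambda)$ is as
in Theorem \ref{main}.
\end{lemma}

\begin{proof}
(a) Here $N(1,0)=N(0,1)\ge1$ by \eqref{Nn}.

(b) By \eqref{Nn}, $N(1,0)=0$ and $N(2,0)\ge1$. The set $\{-1,0,1\}^2$ has five
points in $\Lambda^e_1$, so \eqref{box} gives $N(1,1)\ge\frac12(1+10-9)=1$. Thus
$\Gamma$ fixes a nonzero real $3\times3$ matrix $X$, and we need one of rank
one. If $X$ has a simple nonzero singular value, take the corresponding part of
$X$. If its singular values are $s,s,0$, take its cofactor matrix. Otherwise $X$
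is invertible. Since $N(2,0)\ge1$, the group $K$ fixes a nonzero traceless
symmetric matrix, which has a simple eigenvalue. If $\Pi$ is the projection on
that eigenline, take $\Pi X$.

If $\Lambda=\Lambda^e_1$, then $N(2,0)=N(0,2)=2$ and $N(1,1)=3$. So both
projections of $\Gamma$ are Klein four-groups, and the two copies of $\R^3$ are
sums of the same three characters of $\Gamma$.

(c) Since $N(1,0)=N(2,0)=0$, the group $K$ is irreducible on $\C^3$. The least
$n>0$ with $N(n,0)>0$ is $3,4,6$ for $k_\Lambda=3,4,5$, so $K=A_4,S_4,A_5$
respectively. Moreover $N(1,1)=\frac12(3+3+5-9)=1$. By irreducibility the
invariant matrix is a multiple of a rotation, which conjugates $\Gamma$ to the
diagonal.
\end{proof}

\subsection{Theories of circle and orbifold type}\label{slines}

Assume case (a) or (b). By Lemma \ref{Gamma}, $F$ contains the $\phi$-stable
subalgebra $R\otimes R$ and the vectors $G=J\psi$, $\bar G=\bar J\bar\psi$ and
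$J\bar J$. In case (a) it also contains $J$ and $\bar J$.

\begin{lemma}
As an $R\otimes R$-module, $F=F^0\oplus F^1$ with $F^0=[A]$ and $F^1=[T]$, where
$T$ is finite-dimensional. This is a $\Z_2$-grading, and $T=0$ in case (a).
\end{lemma}

\begin{proof}
Let $M$ be an irreducible summand of $F$, and let $X$ be the submodule
generated by one of the vectors listed above. Then $X$ acts nontrivially on
$M$, by associativity and because $\1$ occurs in the product of $X$ with
itself. An intertwining operator by which $M(1)^-$ or $\cF_1$ acts has integral
exponents on an untwisted module and exponents in $\frac12+\Z$ on a twisted
one. Since $Y$ involves only $z^r\bar z^s$ with $r-s\in\Z$, the vectors
$G,\bar G,J\bar J$ force the four factors of $M$ to be all untwisted or all
twisted. In case (a) the vector $J$ excludes the second possibility. The
decomposition is a grading by the fusion rules of $\cF_0$.
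\end{proof}

By Proposition \ref{free} there are equivariant maps $m$ and $f$ with
\[
Y=m\otimes\Y\ \hbox{ on }F^0\otimes F^0,\qquad
Y=f\otimes\Y\ \hbox{ on }F^0\otimes F^1 .
\]

\begin{lemma}\label{alg}
These maps make $A$ a unital associative algebra and $T$ an $A$-module.
Moreover:

{\rm(1)} $A_\alpha A_{\alpha'}=0$ unless $(\lambda,\lambda')\in\Z$, and in that
case \eqref{comm} holds.

{\rm(2)} If $\varepsilon:A\to A_0^D=\C$ is the projection, the pairing
$\varepsilon(ab)$ is nondegenerate.

{\rm(3)} For $a\in A_\alpha$, $\vartheta(a)$ and $(-1)^{|\alpha|}a$ act alike
on $T$.
\end{lemma}

\begin{proof}
The vacuum gives the unit. Put $g(a,b,c)=a(bc)-(ab)c$, with $c$ in $A$ or $T$.
By \eqref{assoc} and the associativity of $F$, the matrix coefficients of
$g\otimes\Y(\cdot,\uz_1)\Y(\cdot,\uz_2)$ on $F^0\otimes F^0\otimes F$ vanish near
$(3,2)$. They are finite sums of monomials times convergent power series in
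$(z_2/z_1)^{1/2}$ and its conjugate, so they vanish as formal series. Corollary
\ref{cancel} gives $g=0$.

(1) On $\bP_\alpha\otimes\bP_{\alpha'}$ the operator $\Y$ involves only
$z^r\bar z^s$ with $r-s\in(\lambda,\lambda')+\Z$. If
$(\lambda,\lambda')\in\Z$, it satisfies skew-symmetry with the sign
$(-1)^{(\lambda,\lambda')+ii'+jj'}$, whereas the sign in $F$ is
$(-1)^{|\alpha||\alpha'|}$. Apply Corollary \ref{cancel}.

(2) The radical $I$ of the pairing is graded and $D$-stable. The vacuum
component of $Y$ vanishes on $[I]\otimes F$, so $[I]=0$ by \eqref{inv}.

(3) On $\bP^\tw$ we have $\vartheta=(-1)^{2(L(0)-\bar L(0))}$, so the parity
operator of $[T]$ is $\vartheta\otimes1$. Since $Y$ respects parity, Corollary
\ref{cancel} gives $\vartheta a\vartheta=(-1)^{|\alpha|}a$ on $T$. The left side
is $\vartheta(a)$ by equivariance.
\end{proof}

\begin{lemma}\label{shape}
There is a discrete subgroup $L\subset\R^2$ with $(L,L)\subset\Z$ such that
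$F\cong S_L$ in case (a), and
\[
F^0\cong S_L^\vartheta,\qquad F^1\cong(T'\otimes\bP^\tw)^\vartheta
\]
in case (b). Here $T'$ is an $A_L$-module with a compatible involution, and it
has property {\rm(3)} of Lemma \ref{alg}.
\end{lemma}

\begin{proof}
By (1) the subalgebra $A_0$ is central. By (2) each $D$-eigenvector in it is
invertible. So $A_0$ is the algebra of functions on $D/D'$ for a subgroup $D'$.
Write $G=\xi_1\otimes J\psi$ and $\bar G=\xi_2\otimes\bar J\bar\psi$. Then
$\xi_k^2=1$, and $\xi_k$ is negated by $\theta_k$ and fixed by the other
generator of $D$.

In case (a) the vectors $J,\bar J$ show that $D'=1$. In case (b) the vector
$J\bar J$ shows that $D'\subset\langle\vartheta\rangle$. If $D'$ were trivial,
the product of $\xi_1$ with a suitable unit of $A_0$ would be $D$-invariant and
would give a vector of weight $(\frac12,0)$. So $D'=\langle\vartheta\rangle$.

Let $e\in A_0$ be a primitive idempotent, and put $A'=eA$ and $T'=eT$.
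Multiplication by $e$ gives isomorphisms
\[
[A]\cong\Bigl(\bigoplus_\alpha A'_\alpha\otimes\bP_\alpha\Bigr)^{D'},\qquad
[T]\cong(T'\otimes\bP^\tw)^{D'},
\]
compatible with the vertex operators. We have $A'_0=\C e$, so by (2) every
nonzero homogeneous element of $A'$ is invertible. Thus $A'$ is a twisted group
algebra of a subgroup of $\R^2\times\Z_2^2$. As it contains $e\xi_1$ and
$e\xi_2$, this subgroup is of the form $L\times\Z_2^2$. The group $L$ is
integral by (1) and discrete by the finiteness condition on $F$. Hence
$A'\cong A_L$. In case (b) we rescale the generators $a_k$ so that
$\vartheta(a_k)=a_k^{-1}$.
\end{proof}

Replacing $e$ by $\theta_2(e)$ replaces $L$ by its mirror image.

\begin{proposition}\label{lines}
In case (a), statement {\rm(i)} of Theorem \ref{main} holds. In case (b),
statement {\rm(ii)} holds. In both cases $Z$ determines $F$ up to isomorphism.
\end{proposition}

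\begin{proof}
The limit $v$ of $t\Theta_L(it)$ as $t\to0^+$ is the inverse covolume of $L$, or
$0$ if the rank is less than two. So $v\le1$, with equality only if $L$ is
unimodular of rank two. In case (a), \eqref{S} gives $v=1$, and we are done.

In case (b) the element $\xi_1$ exchanges the two eigenspaces of $\vartheta$ on
$T'$. Let $d$ be their common dimension. By \eqref{gauss},
$\Theta=\frac12\Theta_L+\Theta_Q-\frac12\Theta^o_1+d\Psi$. Comparing with
Theorem \ref{Z}(b), we obtain
\begin{equation}\label{d}
\Theta_\Lambda-\Theta_L=2(d-2)\Psi .
\end{equation}
Since $t\Psi(it)\to\frac14$, this gives $d-2=2(1-v)\ge0$. If $d>2$, then
$\bq(\frac32,\frac12)$ occurs in $\Theta_\Lambda$. This vector has norm $2$, and
so $\Lambda=\Lambda^e_1$.

When $\Lambda=\Lambda^e_1$ we use the freedom in Lemma \ref{Gamma}(b). The three
axes give commuting Virasoro vectors of central charge $\frac12$ with sum
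$\omega$. The space $F_{1/8,1/8}$ has dimension $3$, and each joint eigenvector
in it has weights $\frac1{16},\frac1{16},0$ in some order. The number $d$
attached to an axis is $\dim F^1_{1/8,1/8}$, the multiplicity of $\frac1{16}$
for that axis. The three values of $d$ thus add up to $6$, and each is $2$.

So $d=2$ always. By \eqref{d}, $L$ is unimodular and we may take $L=\Lambda$. By
Lemma \ref{cliff}, $T'\cong T_\Lambda$, and the two choices of involution are
exchanged by an automorphism of $F^0$ that negates $G$ and fixes $\bar G$. An
endomorphism of the $F^0$-module $F^1$ commutes with $R\otimes R$, so it comes
from a $D$-endomorphism of $T$. This commutes with $A$ by Corollary
\ref{cancel}, and is a scalar because $T_\Lambda$ is irreducible. Lemma
\ref{ext} now shows that $\Lambda$ determines $F$.
\end{proof}

\subsection{Theories of polyhedral type}\label{spoints}

Assume case (c). The lattices involved lie in $\Q^2$. If $N(p,0)\ne0$ with
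$p\notin\Z$, then $a(p,0)\ne0$ and $p$ is irrational, which is impossible. The
same holds for $N(0,p)$. So $F^L\cong F^R\cong B^K$ by Lemma \ref{Gamma}.

Let $W$ be the even part of $B$, which is the affine algebra of
$\mathfrak{sl}_2$ at level two, and put $U=W^K$. We use the following results.

\begin{itemize}
\item[(C1)] $U$ is strongly rational, by \cite{CM} for $A_4,S_4$ and by
\cite{R} with \cite{Mc2} for $A_5$. Its modules form a modular category $\cC$
\cite{H}.
\item[(C2)] The summands of $W$ form a subcategory
$\mathcal E\simeq{\rm Rep}\,K$, in which $W$ is the regular algebra. The category
$\cC_W$ of $W$-modules in $\cC$ is the $K$-graded category of twisted
$W$-modules, and $\cC$ is its equivariantization \cite{Mc1}. Thus
$\dim\cC=4|K|^2$. Also $\dim X=\lim_{t\to0^+}\ch_X(it)/\ch_U(it)>0$ for simple
$X$ \cite{DRX}.
\item[(C3)] Full vertex operator algebras extending $U\otimes U$, with a
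nondegenerate invariant form, correspond to commutative Frobenius algebras with
trivial twist in $\cC\boxtimes\cC^{\rm rev}$ \cite{HK}, \cite{Ko}.
\item[(C4)] A connected \'etale algebra in $\cC\boxtimes\cC^{\rm rev}$ that meets
each factor only in the unit is $\bigoplus_XX^*\boxtimes\Phi(X)$. Here
$\Phi:\mathcal D\to\mathcal D'$ is a braided equivalence of fusion subcategories
of $\cC$, and $X$ runs over the simple objects of $\mathcal D$. The isomorphism
class of $\Phi$ determines the algebra \cite[Theorem 3.6]{DNO}.
\item[(C5)] A braided tensor functor between braided fusion categories is fully
faithful if the M\"uger center of its source is the category of super vector
spaces \cite[Corollary 3.26]{DMNO}.
\end{itemize}

The odd part $P$ of $B^K$ is an invertible object of order two with twist $-1$.
Let $\cN$ be its centralizer in $\cC$. Then $\dim\cN=2|K|^2$, and the M\"uger
center of $\cN$ is the copy of super vector spaces generated by $P$. Every
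$U$-summand of an untwisted $B^K$-module lies in $\cN$.

\begin{lemma}\label{pointed}
The simple objects of $\cN_W$ are invertible and form the binary polyhedral
group $\tilde K$. The simple objects of $\cN$ with trivial twist are those of
$\mathcal E$.
\end{lemma}

\begin{proof}
Let $g\in K$ be a rotation through $2\pi p$. Choose $\psi$ along its axis. The
$g$-twisted $B$-module is the sum of the two inequivalent irreducible twisted
$W$-modules
\[
B^s_g=\bigoplus_{n+i\equiv s\ (2)}M(1,p+n)\otimes\cF_i\qquad(s=0,1).
\]
This gives $2|K|$ simple objects of $\cN_W$. Since
$\dim\cN_W=\dim\cN/|K|=2|K|$, there are no others and all are invertible. They
form a central extension of $K$ by $\Z_2$. For $p=\frac12$ the dual of $B^0_g$
is $B^1_g$, so every involution of $K$ lifts to elements of order four. For
$A_4$, $S_4$ and $A_5$ this property characterizes the binary polyhedral
extension.

Every simple object of $\cN$ is a summand of some $B^s_g$. If $p=j/k$ in lowest
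terms, the weights of $B^s_g$ lie in
\begin{equation}\label{wts}
\frac{j^2}{2k^2}+\frac1{2k}\Z ,
\end{equation}
which contains no integer for $k>1$. For $g=1$ the weights are integral
precisely on $W$.
\end{proof}

\begin{proposition}\label{points}
In case (c), statement {\rm(iii)} of Theorem \ref{main} holds, and $Z$
determines $F$ up to isomorphism.
\end{proposition}

\begin{proof}
Statement (iii) follows from Lemmas \ref{Gamma} and \ref{pointed}. We prove
uniqueness.

By (C3) the even part $F_{\bar0}$ is a connected commutative Frobenius algebra
of positive dimension, hence \'etale. Take $\Phi:\mathcal D\to\mathcal D'$ as in
(C4). Both categories lie in $\cN$, and $\Phi$ preserves twists. Since $P$ is
invertible, the odd part of $F$ is the simple $F_{\bar0}$-module
$(P\boxtimes U)\otimes F_{\bar0}$. We have $\dim B=2|K|$, so (C2) and \eqref{S}
give
\[
\frac{2\dim\mathcal D}{4|K|^2}=\lim_{t\to0^+}\frac{Z(it)}{|\ch_B(it)|^2}
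=\lim_{t\to0^+}\frac{\Theta(it)}{\Theta^o_1(it)}=1 .
\]
Therefore $\mathcal D=\mathcal D'=\cN$.

By Lemma \ref{pointed}, $\Phi$ preserves $\mathcal E$, and so $\Phi(W)\cong W$ as
algebras. Hence $\Phi$ induces a tensor autoequivalence $\Phi_W$ of $\cN_W$, an
automorphism $\beta$ of $\tilde K$, and an automorphism $\bar\beta$ of $K$. The
last is conjugation by a rotation. For $A_4$ and $S_4$ this holds for every
automorphism. For $A_5$ the sets \eqref{wts} with $p=\frac15$ and $p=\frac25$
are disjoint, so $\bar\beta$ preserves the two classes of elements of order five
and is inner. Changing the identification $F^R\cong B^K$ by a rotation, we may
assume $\bar\beta=1$. Then $\beta(x)=\chi(x)x$ for a homomorphism
$\chi:K\to\{\pm1\}$.

We claim that $Z$ determines $\chi$. This is clear unless $K=S_4$, where $\chi$
is trivial or the sign character. In that case let $g$ have $p=\frac14$. Its
centralizer is $\langle g\rangle$, so by (C2) $B^0_g$ is the sum of four simple
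$U$-modules. Their weights lie in $\frac1{32}+\frac n4+\Z$ for $n=0,1,2,3$. The
first of them, $X$, is the only simple object of $\cN$ with a vector of weight
$\frac1{32}$. If $\chi=1$, then $\Phi(X)$ is a summand of $B^0_g$ with the same
twist as $X$, so it is $X$. Otherwise it is a summand of $B^1_g$, whose weights
exceed $\frac1{32}$. So $\chi=1$ if and only if $F_{1/32,1/32}\ne0$.

Now take two theories with the same partition function, with equivalences
$\Phi_1,\Phi_2$ normalized as above, and put $\Xi=\Phi_2^{-1}\Phi_1$. Then
$\Xi_W$ fixes every simple object of $\cN_W$. Such autoequivalences are
classified by $H^2(\tilde K,\C^\times)$, which vanishes for finite subgroups of
$SU(2)$. So $\Xi_W\cong{\rm id}$. The free module functor lifts to a braided
functor $\iota$ from $\cN$ to the Drinfeld center of $\cN_W$, and $\iota$
intertwines $\Xi$ with the autoequivalence induced by $\Xi_W$. Hence
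$\iota\,\Xi\cong\iota$, and (C5) gives $\Xi\cong{\rm id}$.

By (C3) and (C4) the even parts of the two theories are isomorphic over
$U\otimes U$. The odd parts are the corresponding free modules, so Lemma
\ref{ext} extends the isomorphism to the whole superalgebras. On the odd parts
of $F^L$ and $F^R$ it acts by scalars, which must be $\pm1$. It is thus an
isomorphism of theories.
\end{proof}

The three cases of Theorem \ref{main} exclude one another, because the
$\Theta_\Lambda$ with $\Lambda\in\cU$ are linearly independent. Theorem \ref{Z}
and Propositions \ref{lines} and \ref{points} therefore complete its proof.

\subsection{Application}

We can now list the chiral algebras. For $\Lambda\in\cU$ with parameter $r$, put
$\Lambda_0=\Lambda\cap(\R\times0)$. This is nonzero exactly when $r^2\in\Q$. Let
$V_{\Lambda_0}$ be the associated lattice superalgebra of central charge one,
which is $M(1)$ when $\Lambda_0=0$.

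\begin{corollary}
The chiral algebra $F^L$ of a theory is $V_{\Lambda_0}\otimes\cF$, or
$(V_{\Lambda_0}\otimes\cF)^\vartheta$, or $B^K$ with $K=A_4,S_4,A_5$. It contains
a superprimary vector of weight $\frac12$, $2$, $\frac92$, $8$ or $18$. In
particular it is always larger than the Neveu--Schwarz algebra.
\end{corollary}

\begin{proof}
The twisted summand in Theorem \ref{main}(ii) has $\bar h\ge\frac18$, so it does
not meet $F^L$. The first assertion follows from this, the definition of
$S_\Lambda$ and the start of Section \ref{spoints}. By \eqref{Nn} and Theorem
\ref{Z}, $N(n,0)>0$ for some $n\in\{1,2,3,4,6\}$, which gives the second.
\end{proof}

\end{document}
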